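\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathcal{E}}

\title{\textbf{Energy and independence number by greedy deletion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{energy} $\E(G)$ of a graph $G$ is the sum of the moduli of its adjacency eigenvalues. Fajtlowicz conjectured, and Kumar and Pragada recently proved, that
\[\E(G)\ge 2\left(n-\alpha(G)\right)\]
whenever $G$ has order $n$ and independence number $\alpha(G)$. Their proof averages over all vertices. We give a shorter proof that looks at a single vertex and needs nothing beyond the spectral theorem and the Cauchy--Schwarz inequality.
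\end{abstract}

\noindent
\textbf{Keywords:} Graph energy, Independence number, Vertex energy, Greedy algorithm

\noindent
\textbf{MSC2020:} 05C50, 05C69, 15A18.

\section{Introduction}

All graphs are finite and simple. A graph $G$ has vertex set $V(G)$, order $n$, size $m$, adjacency matrix $A(G)$ and independence number $\alpha(G)$. Adjacency is written $u\sim v$. We put $N(v)=\{u:u\sim v\}$, $N[v]=N(v)\cup\{v\}$ and $\deg(v)=|N(v)|$, and $G-U$ is the subgraph induced on $V(G)\setminus U$.

For a real symmetric matrix $M$, the notation $M\succeq0$ means that $M$ is positive semidefinite, and $M[U]$ is the principal submatrix on the index set $U$. If $M$ has eigenvalues $\lambda_1,\dots,\lambda_n$, we put
\[\E(M):=|\lambda_1|+\dots+|\lambda_n|.\]
The \emph{energy} of $G$ is $\E(G):=\E(A(G))$.

In the 1980s, Fajtlowicz conjectured that the energy is at least $2(n-\alpha(G))$, which is twice the vertex cover number; see \cite[Table 6, Conjecture 543]{AH}. Wang and Ma \cite{WM} obtained this bound up to an error of twice the number of odd cycles. Abiad, Coutinho, Juliano and Reijnders \cite{ACJR} obtained it with the fractional chromatic number of the complement in place of $\alpha(G)$. The full statement is due to Kumar and Pragada.

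\begin{theorem}[Kumar and Pragada \cite{KP}]\label{thm:main}
Every graph $G$ of order $n$ satisfies
\[\E(G)\ge 2\left(n-\alpha(G)\right).\]
\end{theorem}

Their induction rests on the averaged inequality
\begin{equation}\label{eq:KP}
4m+\sum_{v\in V(G)}\E(G-N[v])\le n\,\E(G).
\end{equation}
To prove \eqref{eq:KP}, they bound each $\E(G-N[v])$ by the trace of a Schur complement, add the bounds, and regroup the result as a sum over edges. They then show that each edge term, a rational function of three matrix entries, is nonnegative. Mojallal \cite{Moj} analysed this argument to find the extremal graphs. Samanta, Deepshikha and Das \cite{SDD} carried it over to signed graphs, with the same averaging and the same edge inequality. Coutinho and Higino \cite[Theorem 4.3]{CH} have a short semidefinite proof of the weaker bound in which Schrijver's theta function replaces $\alpha(G)$.

In this note, we prove Theorem \ref{thm:main} without averaging. We keep three ideas from \cite{KP}: induction by deleting a neighbourhood, the splitting of $A(G)$ into its positive and negative parts, and the Schur complements of these parts at a vertex. There are two new steps. The first is identity \eqref{eq:shares}, which uses a vertex $v$ to divide the energy into one share for each vertex of $G$. The second is to choose $v$ with least \emph{vertex energy} in the sense of \cite{AFJ}, which makes the share of every neighbour of $v$ at least $2$. The double counting, the edge inequality and the reduction to connected graphs in \cite{KP} are then no longer needed. The choice of $v$ is modelled on the classical minimum-degree greedy proof of the Caro--Wei bound (cf.\ \cite{Wei}).

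Section \ref{sec:deletion} contains the resulting \emph{greedy deletion inequality} (Lemma \ref{lemma:greedy}), and Section \ref{sec:main_proof} deduces the theorem. Two closing remarks, which the proof does not use, recover \eqref{eq:KP} and the bound for signed graphs.

\section{Greedy deletion inequality}\label{sec:deletion}

We start with a standard case of the triangle inequality for the trace norm. It plays the same role in \cite{SDD}.

\begin{lemma}\label{lemma:triangle}
If $X,Y\succeq0$, then $\E(X-Y)\le\tr(X)+\tr(Y)$.
\end{lemma}

\begin{proof}
For an orthonormal eigenbasis $(z_i)$ of $X-Y$, we have
\[\E(X-Y)=\sum_i\bigl|z_i^\top Xz_i-z_i^\top Yz_i\bigr|\le\sum_i\bigl(z_i^\top Xz_i+z_i^\top Yz_i\bigr)=\tr(X)+\tr(Y).\qedhere\]
\end{proof}

\begin{lemma}[Greedy deletion inequality]\label{lemma:greedy}
Every graph $G$ with an edge has a non-isolated vertex $v$ such that
\[\E(G)\ge 2\deg(v)+\E(G-N(v)).\]
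\end{lemma}

\begin{proof}
Separating the positive and negative eigenvalues of $A=A(G)$, write
\[A=P-Q,\qquad\text{where}\quad P,Q\succeq0,\quad PQ=0,\quad \tr(P)+\tr(Q)=\E(G).\]
The diagonal of $A$ vanishes, so we may set $r_u:=\sqrt{P_{uu}}=\sqrt{Q_{uu}}$ for each vertex $u$. (The vertex energy of $u$ is $2r_u^2$.) Among the non-isolated vertices, choose $v$ with $r_v$ least. Then $r_v>0$, for otherwise column $v$ would vanish in the positive semidefinite matrices $P$ and $Q$, and hence in $A$.

Let $e_v$ be the standard basis vector at $v$, and put
\[x:=Pe_v/r_v,\qquad y:=Qe_v/r_v,\qquad\text{so that}\qquad x_u-y_u=A_{uv}/r_v\quad\text{for all }u.\]
The Cauchy--Schwarz inequality gives $(e_v^\top Pz)^2\le r_v^2\,z^\top Pz$ for every vector $z$, and likewise for $Q$. In other words,
\begin{equation}\label{eq:psd}
P-xx^\top\succeq0\qquad\text{and}\qquad Q-yy^\top\succeq0.
\end{equation}
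Also $x^\top y=0$, because $PQ=0$. Therefore
\begin{equation}\label{eq:shares}
\E(G)=2\sum_{u\in V(G)}r_u^2=2\sum_{u\in V(G)}\bigl(r_u^2-x_uy_u\bigr).
\end{equation}
We estimate the last sum separately on $N(v)$ and on $U:=V(G)\setminus N(v)$.

\begin{claim}\label{claim:neighbours}
If $u\in N(v)$, then $r_u^2-x_uy_u\ge1$.
\end{claim}

\noindent
The diagonal entries in \eqref{eq:psd} give $|x_u|,|y_u|\le r_u$, so $(r_u-x_u)(r_u+y_u)\ge0$. Expanding, and then using the choice of $v$, we get
\[r_u^2-x_uy_u\ge r_u(x_u-y_u)=r_u/r_v\ge1.\]

\begin{claim}\label{claim:others}
We have $2\sum_{u\in U}\bigl(r_u^2-x_uy_u\bigr)\ge\E(G-N(v))$.
\end{claim}

\noindent
The vectors $x$ and $y$ agree on $U$, so
\[A(G-N(v))=(P-xx^\top)[U]-(Q-yy^\top)[U].\]
Both matrices on the right are positive semidefinite by \eqref{eq:psd}, and each has trace $\sum_{u\in U}(r_u^2-x_uy_u)$. Now apply Lemma \ref{lemma:triangle}.

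\medskip
Substituting the two claims into \eqref{eq:shares} proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main_proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use induction on $n$. If $G$ has no edge, both sides are $0$. Otherwise, take $v$ from Lemma \ref{lemma:greedy}. The induced subgraph $G-N(v)$ has $n-\deg(v)<n$ vertices and independence number at most $\alpha(G)$. Hence
\[\E(G)\ge2\deg(v)+\E(G-N(v))\ge2\deg(v)+2\bigl(n-\deg(v)-\alpha(G)\bigr)=2\bigl(n-\alpha(G)\bigr).\qedhere\]
\end{proof}

\begin{remark}
The minimality of $r_v$ was used only in the step $r_u/r_v\ge1$. Moreover, $v$ is isolated in $G-N(v)$, so deleting it does not change the energy of that graph. Thus every vertex $v$ satisfies
\[\E(G)\ge\E(G-N[v])+2\sum_{u\sim v}\frac{r_u}{r_v},\]
the case of an isolated $v$ being trivial. Summing over $v$ and using $r_u/r_v+r_v/r_u\ge2$ on each edge gives \eqref{eq:KP}.
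\end{remark}

\begin{remark}
Let $M$ be a real symmetric matrix indexed by $V(G)$, with $|M_{uv}|\ge1$ if $u\sim v$ and $M_{uv}=0$ otherwise. The proof, applied to $M$ and its principal submatrices, shows that $\E(M)\ge2(n-\alpha(G))$. Only Claim \ref{claim:neighbours} changes: using $(r_u+x_u)(r_u-y_u)\ge0$ as well, we get
\[r_u^2-x_uy_u\ge r_u|x_u-y_u|=|M_{uv}|\,r_u/r_v\ge1.\]
Edge weights $\pm1$ give the inequality of \cite{SDD} for signed graphs. With $G$ complete, this is Haemers' conjectured bound $2n-2$ on Seidel energy, first proved in \cite{AEKN}.
\end{remark}

\section*{AI statement}
This note, including its proof, was produced by an AI system.

\end{document}
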